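# Free projection-generated regular \*-semigroups are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** East, Gray, Muhammed and Ruškuc proved that the functor $P\mapsto \mathsf{PG}(P)$ identifies projection algebras with a coreflective subcategory of regular \*-semigroups. We show that the same construction, applied to projection algebras with a distinguished down-set, recovers the whole category of regular \*-semigroups as a localisation. The main step is that every regular \*-monoid is a local submonoid of an explicitly described $\mathsf{PG}(Q)$, and we determine exactly when $Q$ can be finite. In particular, every group is a maximal subgroup of some $\mathsf{PG}(Q)$, which answers a question of East and Muhammed. We also compute all maximal subgroups of the free semigroups arising from the Brauer and partial Brauer monoids.

## 1. Known results and new results

A *regular \*-semigroup* is a semigroup with a unary operation satisfying $a^{**}=a=aa^*a$ and $(ab)^*=b^*a^*$. Its *projections* are the elements $p=p^2=p^*$. They form the *projection algebra* $\mathbf P(S)$, with operations $q\mapsto pqp$ and order $q\le p\iff pqp=q$. Write $\mathbf{RSS}$ and $\mathbf{PA}$ for the two categories.

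### Previous work

The main theorem of [EGMR1, Theorem 5.1] says that $\mathbf P:\mathbf{RSS}\to\mathbf{PA}$ has a left adjoint $\mathsf{PG}$, which embeds $\mathbf{PA}$ as a coreflective subcategory. Call $S$ *free* if the canonical map $\mathsf{PG}(\mathbf P(S))\to S$ is an isomorphism. The same paper proves that the Temperley–Lieb monoids are free.

Analogous adjunctions were subsequently obtained for DRC-restriction semigroups [DW] and DRC-semigroups [EFMS]. For the partition monoid $\mathcal P_n$, the maximal subgroup of $\mathsf{PG}(\mathbf P(\mathcal P_n))$ in rank $r\le n-2$ is the symmetric group $\mathfrak S_r$, and in rank $n-1$ it is a free group [EGMR2].

East and Muhammed asked whether every group is a maximal subgroup of some $\mathsf{PG}(P)$ [EM, §10.3]. I know of no earlier answer. For free idempotent-generated semigroups $\mathsf{IG}(E)$, the analogous statement is due to Gray and Ruškuc [GR], and for biordered sets of bands to Dolinka and Ruškuc [DR]. These results do not settle the question, since the maximal subgroups of $\mathsf{PG}(P)$ can be proper quotients of those of $\mathsf{IG}(E)$.

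### New results

**Theorem A.** Let $M$ be any regular \*-monoid.

1. There are a projection algebra $Q$ and $e\in Q$ with $e\,\mathsf{PG}(Q)\,e\cong M$ as \*-monoids. Moreover, $\mathsf{PG}(Q)$ is the disjoint union of a band and an ideal which is a Rees matrix semigroup over $M$.
2. If $M$ is finite, then $\mathsf{PG}(Q)$ can be chosen finite.
3. $M\cong e\,\mathsf{PG}(Q)\,e$ for some finite $Q$ and some $e\in Q$ if and only if $M$ is a finitely presented monoid with finitely many projections.

For a down-set $P\subseteq\mathbf P(S)$, put $S|_P=\{a\in S: aa^*,a^*a\in P\}$. Since $(ab)(ab)^*\le aa^*$, and dually, this is a regular \*-subsemigroup with projection algebra $P$.

Let $\mathbf{PA}_2$ be the category of pairs $(Q,P)$, where $P$ is a down-set of the projection algebra $Q$. Its morphisms are the morphisms $Q\to Q'$ carrying $P$ into $P'$. Define
$$\mathsf C:\mathbf{PA}_2\to\mathbf{RSS},\qquad \mathsf C(Q,P)=\mathsf{PG}(Q)|_P ,$$
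so that $\mathsf C(P,P)=\mathsf{PG}(P)$. Let $\mathcal W$ be the class of morphisms that $\mathsf C$ sends to isomorphisms.

**Theorem B.** $\mathsf C$ induces an equivalence of categories $\mathbf{PA}_2[\mathcal W^{-1}]\simeq\mathbf{RSS}$.

This strengthens the main theorem of [EGMR1], which is an input to our proof. Indeed, $P\mapsto(P,P)$ is trivially left adjoint to $(Q,P)\mapsto P$, with identity unit. The latter functor inverts $\mathcal W$, so this adjunction passes to the localisation. Under Theorem B it becomes the coreflection $\mathsf{PG}\dashv\mathbf P$.

A *\*-band* is a regular \*-semigroup consisting of idempotents.

**Corollary C.**

1. Every regular \*-semigroup embeds in a free one. Every finite one embeds in a finite free one.
2. Every group $G$ is a maximal subgroup of the minimal ideal of $\mathsf{PG}(Q)$, for the projection algebra $Q$ of some \*-band. The band can be chosen finite if and only if $G$ is finitely presented.
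3. There is a finite $Q$ for which $\mathsf{PG}(Q)$ has undecidable word problem. Given the tables of a finite \*-band $S$, it is undecidable whether $S$ is free, and undecidable whether $\mathsf{PG}(\mathbf P(S))$ is finite.

Finally, we extend the computations for Temperley–Lieb and partition monoids to the Brauer monoid $\mathcal B_n$ and the partial Brauer monoid $\mathcal{PB}_n$.

**Theorem D.** The maximal subgroup of $\mathsf{PG}(\mathbf P(S))$ at a projection of rank $r=n-h$ is as follows. For $\mathcal B_n$, only even $h$ occur.

| | $S=\mathcal B_n$ | $S=\mathcal{PB}_n$ |
|---|---|---|
| $h\le1$ | trivial | trivial |
| $h=2,3$ | free of rank $(n-3)\binom n2+1$ | free of rank $\binom nh\left(r\binom h2-1\right)+1$ |
| $h\ge4$ | $\mathbb Z/2\times\mathfrak S_r$, except $\mathbb Z$ for $(n,r)=(4,0)$ | $\mathfrak S_r$ |

Three ideas are borrowed. Encoding relations $st=u$ by squares comes from [GR]. Our projections $\sigma_r$ imitate Kinyon's example in [EGMR1, §8]. Detecting an extra factor with a twisted diagram monoid is done for $\mathsf{IG}$ in [EGMR2].

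## 2. Preliminaries

In a regular \*-semigroup, a product of two projections is idempotent, and every idempotent $x$ equals $(xx^*)(x^*x)$. We use the following results of [EGMR1, §§5, 7, 10].

**(F1)** $\mathsf{PG}(Q)$ has projection algebra $Q$ and is generated by $Q$. Every morphism $Q\to\mathbf P(S)$ extends uniquely to a \*-homomorphism $\mathsf{PG}(Q)\to S$.

**(F2)** If $Q$ is finite, then $\mathsf{PG}(Q)$ is a finitely presented semigroup.

**(F3)** Regard $a\in\mathsf{PG}(Q)$ as an arrow $aa^*\to a^*a$. The resulting groupoid is the fundamental groupoid of a 2-complex with vertex set $Q$. Its edges join distinct *friendly* projections, meaning $pqp=p$ and $qpq=q$, and the edge from $p$ to $q$ represents $pq$. Every 2-cell is a triangle on distinct vertices $e,f,g$ such that $e,g\le p$ and $pfp=g$ for some $p\in Q$.

The canonical map $\varphi:\mathsf{PG}(\mathbf P(S))\to S$ is the identity on projections. The formula $x=(xx^*)(x^*x)$ therefore gives:

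**(★)** $\varphi$ is injective on idempotents. In particular, an equation $pq=p'q'$ between projections that holds in $S$ also holds in $\mathsf{PG}(\mathbf P(S))$.

## 3. The construction

Fix a regular \*-monoid $M$ and a *triangular* monoid presentation
$$M=\langle X\mid 1=\text{empty word},\ \ st=u\ \text{ for }(s,t,u)\in\Delta\rangle,$$
where $1\in X$ and $\Delta\subseteq X^3$. Write $\bar s\in M$ for the value of $s\in X$.

Any presentation can be made triangular: add the letter $1$, add a letter for each prefix of each side of a relation, and write an equality $s=u$ of letters as $s1=u$. This is effective and preserves finiteness. In Sections 3–5, maps are composed from right to left.

### A Hermitian form

Let $Y=X^2\sqcup\{\lambda,\rho\}$ and $o=(1,1)\in Y$. Define $a:Y\times Y\to M$ by
$$a(\lambda,(s,t))=\bar s,\qquad a(\rho,(s,t))=\bar t,\qquad a(y',y)=a(y,y')^*,$$
with all remaining entries equal to $1$. Thus $a(y,y)=a(o,y)=1$ for all $y$.

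Let $W=Y\times M$ be the free right $M$-set on $Y$. Write its elements as $ym$, and put $\langle ym,y'm'\rangle=m^*a(y,y')m'$.

Let $R\subseteq Y^4$ consist of the following quadruples:

- **(R1)** $(c,o,b,o)$, where $c,b$ both lie in $X^2$ or both lie in $\{\lambda,\rho\}$;
- **(R2)** $(\lambda,o,(s,t),(s,s))$, $(\rho,o,(s,t),(t,t))$ and $((s,s),o,\lambda,\rho)$, for $s,t\in X$;
- **(R3)** $(\lambda,\rho,(u,t),(s,1))$, for $(s,t,u)\in\Delta$.

By inspection, every $r=(c,d,b,b')\in R$ satisfies
$$a(d,b')=1,\qquad a(y,b)=a(y,b')\,a(d,b)\quad\text{for }y\in\{c,d\}.\tag{1}$$

### Enlarging the basis

For each $r=(c,d,b,b')\in R$, take a copy $\{y_r:y\in Y\}$ of $Y$, glued to $Y$ only by $c_r=c$ and $d_r=d$. Add one further point $x_r$. Put
$$I_r=Y\cup\{y_r:y\in Y\}\cup\{x_r\},\qquad I=\bigcup_{r\in R}I_r,$$
where distinct sets $I_r$ meet exactly in $Y$. Put $Z=\{0\}\sqcup R$ and $y_0=y$. Let $V\supseteq W$ be the free right $M$-set on $I$.

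For $z\in Z$, define $M$-equivariant maps $\iota_z:W\to V$ and $\kappa_z:V\to W$ by
$$\iota_zy=y_z,\qquad \kappa_zy_w=y,\qquad 
\kappa_zx_r=\begin{cases}b'\,a(d,b)&z=r,\\ b&z\ne r,\end{cases}$$
where $w\in Z$ and $r=(c,d,b,b')$. Then $\kappa_z\iota_w=\mathrm{id}$ and $\kappa_0I=Y$.

Put $\ell(i)=r$ if $i=y_r\notin Y$, and $\ell(i)=0$ for all other $i\in I$. Extend the form to $V$ by
$$\langle im,jn\rangle=m^*\,\langle\kappa_{\ell(j)}i,\ \kappa_{\ell(i)}j\rangle\, n\qquad(i,j\in I).$$
Then $\langle v,u\rangle=\langle u,v\rangle^*$, and $\langle i,i\rangle=\langle o,i\rangle=1$ for $i\in I$.

Let $\sigma_r:V\to V$ be the equivariant map that fixes $I_r$ pointwise and sends each $i\in I\setminus I_r$ to $\kappa_0i$.

**Lemma 1.** For $w\in W$ and $u,v\in V$, we have $\langle\iota_zw,v\rangle=\langle w,\kappa_zv\rangle$ and $\langle\sigma_ru,v\rangle=\langle u,\sigma_rv\rangle$.

*Proof.* It suffices to consider basis elements. By definition, $\langle y_z,j\rangle=\langle y,\kappa_{\ell(y_z)}j\rangle$. This proves the first formula unless $z=r=(c,d,b,b')$ and $y\in\{c,d\}$. In that case we need $\langle y,\kappa_0j\rangle=\langle y,\kappa_rj\rangle$. This is trivial for $j\ne x_r$, and is (1) for $j=x_r$.

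If $j\in I_r$ and $i\notin I_r$, then $\kappa_{\ell(i)}j=\kappa_0j$ and $\kappa_{\ell(j)}i=\kappa_0i$. So $\langle j,i\rangle=\langle\kappa_0j,\kappa_0i\rangle=\langle j,\sigma_ri\rangle$. It follows that $\langle\sigma_ru,v\rangle=\langle\sigma_ru,\sigma_rv\rangle$ for all $u,v$. By Hermitian symmetry, this also equals $\langle u,\sigma_rv\rangle$. ∎

### The band

Define $h_r:Z\to Z$ by $h_r(r)=r$ and $h_r(z)=0$ for $z\neq r$. Multiply pairs of self-maps of $Z$ by $(f,g)(f',g')=(ff',g'g)$, with involution $(f,g)^*=(g,f)$. Put
$$E_{z,w}=(\mathrm{const}_z,\mathrm{const}_w),\qquad \sigma_r=(h_r,h_r).$$
These elements form a \*-band $B$, with products
$$E_{z,w}E_{z',w'}=E_{z,w'},\quad \sigma_rE_{z,w}=E_{h_r(z),w},\quad E_{z,w}\sigma_r=E_{z,h_r(w)},$$
$$\sigma_r^2=\sigma_r,\qquad\sigma_r\sigma_{r'}=E_{0,0}\quad(r\ne r').$$
Its projections are the $E_z:=E_{z,z}$ and the $\sigma_r$.

Evaluating the maps defined above on basis elements gives
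$$\sigma_r\iota_z=\iota_{h_r(z)},\qquad\kappa_z\sigma_r=\kappa_{h_r(z)},\qquad \sigma_r^2=\sigma_r,\qquad\sigma_r\sigma_{r'}=\iota_0\kappa_0\quad(r\neq r').$$
So $B$ acts on $V$, with $E_{z,w}$ acting as $\iota_z\kappa_w$ and $\sigma_r$ as the map of the same name. By Lemma 1,
$$\langle\beta u,v\rangle=\langle u,\beta^*v\rangle\qquad(\beta\in B).\tag{2}$$

### The semigroup

Let $T=I\times M\times I$ be the Rees matrix semigroup with
$$(i,m,j)(k,n,l)=(i,m\langle j,k\rangle n,l),\qquad(i,m,j)^*=(j,m^*,i).$$
Write $im\otimes jn=(i,mn^*,j)$. Then $(u\otimes v)(u'\otimes v')=u\langle v,u'\rangle\otimes v'$ and $(u\otimes v)^*=v\otimes u$.

Extend the operations to $U=T\sqcup B$ by
$$\beta(u\otimes v)=\beta u\otimes v,\qquad (u\otimes v)\beta=u\otimes\beta^*v .$$
These products are well defined by equivariance. The law $(t\beta)t'=t(\beta t')$, for $t,t'\in T$, follows from (2). The other cases of associativity hold because $B$ acts by equivariant maps. The involution reverses products, and $tt^*t=t$ because $\langle i,i\rangle=1$.

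Thus $U$ is a regular \*-semigroup with ideal $T$. Its projections are those of $B$ and the $(i,p,i)$ with $p\in\mathbf P(M)$. Put $e_i=(i,1,i)$ and $e=e_o$. Then $eUe=\{o\}\times M\times\{o\}$, which we identify with $M$.

## 4. The semigroup $U$ is free

**Theorem 2.** The canonical map $\varphi:F=\mathsf{PG}(\mathbf P(U))\to U$ is an isomorphism.

*Proof.* Products are taken in $F$ unless stated otherwise. Since $\langle o,i\rangle=1$, we have $ee_ie=e$ and $e_iee_i=e_i$. Define
$$g(i,j)=ee_ie_je\in eFe .$$
Then $\varphi(g(i,j))=\langle i,j\rangle$, $g(j,i)=g(i,j)^*$ and $g(i,i)=g(o,i)=e$.

**Step 1: a transfer rule.** Suppose a projection $\beta\in B$ fixes $i,j'\in I$, and that $\beta j=j'm$ with $j\in I$ and $m\in M$. We claim that
$$g(i,j)=g(i,j')\,g(j',j).\tag{3}$$
By (2), $\langle j',j\rangle=\langle j',\beta j\rangle=m$. So $e_i\beta=e_i$ and $\beta e_j=e_{j'}e_j$ hold in $U$, and hence in $F$ by (★). Therefore
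$$e_ie_j=e_i\beta e_j=e_ie_{j'}e_j=e_ie_{j'}ee_{j'}e_j,$$
which gives (3).

Apply (3) with $\beta=E_0$, first with $i=o$ and then with any $i=y\in Y$. This gives
$$g(\kappa_0j,j)=e,\qquad g(y,j)=g(y,\kappa_0j)\qquad(j\in I).\tag{4}$$
With $\beta=E_z$, (3) gives $g(y_z,y')=g(y_z,y'_z)\,g(y'_z,y')$. By (4) and the involution, this says
$$g(y_z,y'_z)=g(y,y').\tag{5}$$

**Step 2: each quadruple imposes a relation.** Let $r=(c,d,b,b')\in R$ and $\mu=g(b'_r,x_r)$. By (3) with $\beta=E_r$, and by (5), we have $g(y_r,x_r)=g(y,b')\mu$ for all $y\in Y$. For $y\in\{c,d\}$ we have $y_r=y$, so the left side equals $g(y,b)$ by (4).

The projection $g(b',d)g(d,b')$ maps to $e$ by (1), so it equals $e$. Taking $y=d$ therefore gives $\mu=g(b',d)g(d,b)$. Hence
$$g(y_r,x_r)=g(y,b')g(b',d)g(d,b),\tag{6}$$
$$g(c,b)=g(c,b')g(b',d)g(d,b).\tag{7}$$

**Step 3: a copy of $M$ in $F$.** Put $\hat s=g(\lambda,(s,s))$ for $s\in X$, so that $\hat1=e$. When $d=o$, (7) reads $g(c,b)=g(c,b')$. Thus (R1) gives $g(c,b)=e$ whenever $c,b$ both lie in $X^2$ or both lie in $\{\lambda,\rho\}$. The three families in (R2) give
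$$g(\lambda,(s,t))=\hat s,\qquad g(\rho,(s,t))=\hat t .$$
For (R3), relation (7) now reads $\hat u=\hat s\hat t$.

So $\bar s\mapsto\hat s$ defines a monoid homomorphism $\psi:M\to eFe$ with $\varphi\psi=\mathrm{id}$. It preserves the involution. Indeed, let $x=\psi(m)$ and $x'=\psi(m^*)$. By (★), $xx'=xx^*$ and $x'x=x^*x$. Hence $x'=x'xx'=x^*xx'=x^*xx^*=x^*$.

We claim that every $g(i,j)$ lies in $\psi(M)$. We have just shown this for $i,j\in Y$. For $i,j$ in a common $I_r$, it follows from (4), (5) and (6). If $i\in I_r$ and $j\notin I_r$, then (3) with $\beta=\sigma_r$ gives $g(i,j)=g(i,\kappa_0j)g(\kappa_0j,j)$, and both factors are already covered. Since $\varphi\psi=\mathrm{id}$, we conclude that
$$g(i,j)=\psi(\langle i,j\rangle)\qquad(i,j\in I).\tag{8}$$

**Step 4: $\varphi$ is bijective over $T$.** Define $\Psi:T\to F$ by $\Psi(i,m,j)=e_i\psi(m)e_j$. Then $\varphi\Psi=\mathrm{id}$, and $\Psi$ is a homomorphism by (8). By (★), it sends each projection of $T$ to the same projection of $F$.

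For any projection $\beta\in B$ we have $\beta e_i=(\beta e_i\beta)e_i$, and $\beta e_i\beta$ is a projection of $T$. With the dual observation, this shows that $\Psi(T)$ is an ideal of $F$.

Since $B$ is a subsemigroup, a product of projections that maps into $T$ has a factor from $T$. Thus $\varphi^{-1}(T)=\Psi(T)$, and this set maps bijectively onto $T$.

**Step 5: $\varphi$ is bijective over $B$.** As $T$ is an ideal, $\varphi^{-1}(B)$ is generated by the $E_z$ and $\sigma_r$. In $F$ we have $E_zE_wE_z=E_z$. By (★) we also have
$$\sigma_r\sigma_{r'}=E_0\ \ (r\ne r'),\qquad \sigma_rE_z=E_{h_r(z)}E_z,\qquad E_z\sigma_r=E_zE_{h_r(z)}.$$
For distinct $r,r'\in R$, it follows that $E_rE_{r'}=E_r\sigma_rE_{r'}=E_rE_0E_{r'}$. So $E_zE_w=E_zE_0E_w$ for all $z,w\in Z$, the other cases being immediate. Consequently
$$E_zE_{z'}E_w=E_zE_0E_{z'}E_0E_w=E_zE_w .$$
Therefore $\varphi^{-1}(B)$ consists of the elements $E_zE_w$ and $\sigma_r$. These map bijectively onto $B$. ∎

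### Proof of Theorem A

Take $Q=\mathbf P(U)$. Theorem 2 gives (1). If the presentation is finite, then $I$ and $B$ are finite. This gives (2) and the sufficiency in (3).

For necessity we use Ruškuc's theorem [R]: *a regular monoid with finitely many left and right ideals is finitely presented if and only if all its maximal subgroups are.* A regular \*-monoid with finitely many projections has finitely many one-sided ideals, since each principal one is generated by a projection.

If $Q$ is finite, then (F2) and Ruškuc's theorem, applied to $\mathsf{PG}(Q)^1$, show that all maximal subgroups of $\mathsf{PG}(Q)$ are finitely presented. The monoid $e\,\mathsf{PG}(Q)\,e$ has finitely many projections, and its maximal subgroups are among those groups. So it is finitely presented. ∎

### Proof of Corollary C

For (1), apply Theorem A after adjoining an identity.

For (2), take $M=G$ with $m^*=m^{-1}$. Then $T$ is the minimal ideal of $U$, and its maximal subgroups are copies of $G$. Forgetting the middle coordinate of $T$ maps $U$ onto a \*-band $\overline U=(I\times I)\sqcup B$, bijectively on projections. Hence $\mathsf{PG}(\mathbf P(\overline U))\cong U$. The band is finite if the presentation is, and the converse was shown in the preceding proof.

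For (3), the tables of $\overline U$ are computable from $(X,\Delta)$ without any calculation in $G$. The band $\overline U$ is free exactly when $G$ is trivial, and $U$ is finite exactly when $G$ is finite. Both properties of finitely presented groups are undecidable, by the Adian–Rabin theorem. Finally, by the Novikov–Boone theorem we may take $G$ finitely presented with undecidable word problem. Since $G$ embeds in $U$, the word problem of $U$ is then undecidable. ∎

## 5. Proof of Theorem B

Let $\gamma:\mathbf{PA}_2\to\mathcal L=\mathbf{PA}_2[\mathcal W^{-1}]$ be the localisation, formed in a larger universe if necessary. Let $\overline{\mathsf C}:\mathcal L\to\mathbf{RSS}$ be the induced functor. Our construction of $U$ is functorial for maps that are injective on generators. We show that this restriction disappears in $\mathcal L$.

Let $\mathcal S$ be the category of pairs $(S,P)$, with $S$ a regular \*-semigroup and $P$ a down-set of $\mathbf P(S)$. Its morphisms are the \*-homomorphisms carrying $P$ into $P'$.

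Let $\mathcal D$ have as objects the triples $D=(S,P,\xi)$, where $\xi:A\to S$ is a surjection of sets. A morphism *over* $f\in\mathcal S$ is a pair $(f,\alpha)$, where $\alpha:A\to A'$ is injective and $\xi'\alpha=f\xi$.

Given $D$, apply Section 3 with $M=S\sqcup\{1\}$, $X=A\sqcup\{1\}$ and $\Delta=\{(s,t,u):\bar s\bar t=\bar u\}$. Call the result $U(D)$. It contains $S\subseteq eU(D)e$, the set $P$ is a down-set of $\mathbf P(U(D))$, and $U(D)|_P=S|_P$.

A morphism $(f,\alpha)$ induces injections on $Y$, $R$, $Z$ and $I$. Together with $f$, they respect the form and the maps $\iota_z,\kappa_z,\sigma_r,h_r$. So $U$ is a functor on $\mathcal D$. Put
$$K(D)=(\mathbf P(U(D)),P),\qquad H=\gamma K .$$
By Theorem 2, $\mathsf CK(D)\cong S|_P$ naturally in $D$. Thus $H(f,\alpha)$ is invertible whenever $f$ restricts to an isomorphism $S|_P\to S'|_{P'}$. In particular, it is invertible when $f$ is an identity.

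**Step 1: $H(f,\alpha)$ does not depend on $\alpha$.** Regard $A\sqcup A'$ and $A'\sqcup A'$ as objects over $(S',P')$. Consider the inclusions
$$j:A\to A\sqcup A',\qquad k:A'\to A\sqcup A',\qquad i_1,i_2:A'\to A'\sqcup A'.$$
Here $j$ lies over $f$, while $k$, $i_1$, $i_2$ and $\alpha\sqcup\mathrm{id}$ lie over the identity. From $(\alpha\sqcup\mathrm{id})k=i_2$ and $(\alpha\sqcup\mathrm{id})j=i_1\alpha$ we obtain
$$H(f,\alpha)=H(i_1)^{-1}H(i_2)H(k)^{-1}H(j).$$
The right side does not involve $\alpha$.

**Step 2: a functor $J:\mathcal S\to\mathcal L$.** Put $J(S,P)=H(S,P,\mathrm{id}_S)$. Given $f:(S,P)\to(S',P')$, choose an object $D$ and morphisms
$$u:(S,P,\mathrm{id})\to D\ \text{ over }f,\qquad v:(S',P',\mathrm{id})\to D\ \text{ over the identity}.$$
For example, take $A=S\sqcup S'$. Put $J(f)=H(v)^{-1}H(u)$.

Any two choices of $D$ map over the identity into their disjoint union, so $J(f)$ is well defined by Step 1. Computing with $A=S\sqcup S'\sqcup S''$ shows that $J(f'f)=J(f')J(f)$. Thus $J$ is a functor, and $\overline{\mathsf C}J(S,P)\cong S|_P$ naturally. Also, $J$ inverts every $f$ that restricts to an isomorphism $S|_P\to S'|_{P'}$.

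**Step 3: the equivalence.** Put $G(S)=J(S,\mathbf P(S))$. Then $\overline{\mathsf C}G\cong\mathrm{id}$.

The inclusions $(\mathbf P(S),P)\to K(D)$ are natural in $D$, so they give a natural map $\gamma(\mathbf P(S),P)\to J(S,P)$. When $S=\mathsf{PG}(Q)$, this inclusion belongs to $\mathcal W$. Indeed, by (F1) the composite $\mathsf{PG}(Q)\to\mathsf{PG}(\mathbf P(U(D)))\cong U(D)$ is the inclusion of $S$, and $U(D)|_P=S|_P$.

We therefore have isomorphisms, natural in $(Q,P)$,
$$\gamma(Q,P)\longrightarrow J(\mathsf{PG}(Q),P)\longleftarrow J(\mathsf{PG}(Q)|_P,P)=G\mathsf C(Q,P).$$
Naturality extends to the inverses of morphisms in $\mathcal W$. Hence $G\overline{\mathsf C}\cong\mathrm{id}_{\mathcal L}$. ∎

## 6. Proof of Theorem D

Let $S$ be $\mathcal B_n$ or $\mathcal{PB}_n$, and let $F=\mathsf{PG}(\mathbf P(S))$. A projection $p$ is described by its set $A(p)\subseteq[n]$ of *through points* and a set of disjoint *arcs* on the other points. Any remaining points are *singletons*, and there are none in $\mathcal B_n$. The rank of $p$ is $|A(p)|$.

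Let $\tau_{ij}$ have the single arc $\{i,j\}$, and in $\mathcal{PB}_n$ let $\delta_i$ have the single singleton $i$, all other points being through points. Call these projections *atoms*. By (★), atoms with disjoint supports commute in $F$, and every projection other than $1$ is a product of atoms in $F$.

Let $\mathcal G$ be the rank-$r$ part of the groupoid in (F3). If $t$ is an atom, and $p$ and $q=tpt\ne p$ both have rank $r$, then $pt=pq$ is an arrow $p\to q$. Call it a *move*. Moves generate $\mathcal G$: any arrow from $p$ can be written $pt_1\cdots t_l$, and all its prefixes have rank $r$. There are two kinds of move.

- An *internal* move has $t$ supported outside $A(p)$. It preserves the through set.
- A *slide* $a\to b$ *via* $c$ has $t=\tau_{ac}$, where $a\in A(p)$ and $\{c,b\}$ is an arc of $p$. It replaces these by the through point $b$ and the arc $\{a,c\}$.

The image in $S$ of an arrow $p\to q$ gives a bijection $A(p)\to A(q)$. This is the identity for an internal move. For a slide, it sends $a$ to $b$ and fixes the rest.

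### 6.1 Perfect matchings

Let $\Gamma_m$ be the graph of perfect matchings of $2m$ points, two being adjacent when they differ in exactly two arcs. For an arc $\alpha\notin p$, let $p^\alpha$ be the unique neighbour of $p$ containing $\alpha$. For $\alpha\in p$, put $p^\alpha=p$. Inserting arcs one at a time shows that $\Gamma_m$ is connected.

A *square* is a 4-cycle $p,u,q,u'$ with $p,q$ non-adjacent. A *triangle* consists of three matchings that agree outside four points. Let $\Pi_m$ be the fundamental groupoid of $\Gamma_m$ with all squares filled.

**Lemma 3.** Let $m\ge3$. All triangles based at $p$, in either direction, represent one element $\varepsilon_p$ of $\Pi_m$. We have $\varepsilon_p^2=1$, and $\varepsilon_pw=w\varepsilon_q$ for every arrow $w:p\to q$. The vertex group at $p$ is $\{1,\varepsilon_p\}$.

*Proof.* Choose three arcs of $p$ and suppress the others. Write
$$p=12|34|56,\qquad u=13|24|56,\qquad u'=14|23|56,$$
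$$v=15|26|34,\quad v'=16|25|34,\quad x=14|26|35,\quad y=16|24|35 .$$
The squares $(u',x,y,u)$, $(p,u',x,v)$, $(p,u,y,v')$ and $(v,x,y,v')$ give
$$(p,u',u,p)=(p,u',x,y,u,p)=(p,v,x,y,v',p)=(p,v,v',p).$$
Interchanging the points $5$ and $6$ gives $(p,u',u,p)=(p,v',v,p)$ as well.

So triangles at $p$ on two overlapping pairs of arcs agree, in either direction. Hence all triangles at $p$ agree, and $\varepsilon_p=\varepsilon_p^{-1}$. Every edge $w$ lies in a triangle, so $\varepsilon_pw=w\varepsilon_q$.

It remains to show that filling both squares and triangles gives a simply connected complex. We use induction on $m\ge1$. Put $\alpha=\{1,2\}$. For an edge $pq$, consider the closed walk $p,q,q^\alpha,p^\alpha,p$.

- If $p$ or $q$ contains $\alpha$, the walk is degenerate.
- Otherwise, if the edge changes both the arc at $1$ and the arc at $2$, then $p^\alpha=q^\alpha$ and the walk is a triangle.
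- In the remaining case $p^\alpha,q^\alpha$ are adjacent, while $p,q^\alpha$ differ in at least three arcs. The walk is then a square.

Every loop is therefore homotopic to a loop among the matchings containing $\alpha$. These form a copy of $\Gamma_{m-1}$. ∎

Fix $\Omega\subseteq[n]$ of size $2m$ or $2m-1$, with $m\ge3$, and fix a pattern of through points, arcs and singletons on its complement. The associated *chart* consists of the projections with this pattern which have, on $\Omega$, either $m$ arcs, or $m-1$ arcs and one through point, respectively. In the second case, regard that through point as matched to an extra point $\infty$.

This identifies the chart with $\Gamma_m$. If $\alpha$ avoids $\infty$, then $\tau_\alpha p\tau_\alpha=p^\alpha$. So every edge of the chart is a move.

**Lemma 4.** The squares of a chart of rank $r$ commute in $\mathcal G$. Hence the chart defines a functor $\Pi_m\to\mathcal G$.

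*Proof.* Let $p,q$ be distinct non-adjacent vertices with a common neighbour, so that $|q\setminus p|\in\{3,4\}$. Every common neighbour contains some $\alpha\in q\setminus p$, and so equals $p^\alpha$.

Suppose $p^\alpha\ne p^{\alpha'}$ are common neighbours, with $\alpha,\alpha'\in q\setminus p$ avoiding $\infty$. Then $q=(p^\alpha)^{\alpha'}=(p^{\alpha'})^\alpha$, and the two paths represent $p\tau_\alpha\tau_{\alpha'}$ and $p\tau_{\alpha'}\tau_\alpha$. These are equal because $\alpha$ and $\alpha'$ are disjoint.

If $|q\setminus p|=4$, each common neighbour contains two arcs of $q\setminus p$, so we can always avoid $\infty$.

If $|q\setminus p|=3$, there are exactly three common neighbours, and we need only treat the case where $\infty$ is among the six points involved. The argument above identifies the two paths whose midpoint does not contain the $\infty$-arc of $q$. Applied to the reversed paths, it identifies the two whose midpoint does not contain the $\infty$-arc of $p$. No matching contains both arcs, so all three paths agree. ∎

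### 6.2 Internal moves in the partial Brauer case

Let $S=\mathcal{PB}_n$, with $h$ arbitrary, and put $d_A=\prod_{i\notin A}\delta_i$. If $A(p)=A$, then $pd_A$ is an arrow $p\to d_A$ composed of internal moves.

Every internal move $pt$ satisfies $ptd_A=pd_A$. This is clear for $t=\delta_i$. For $t=\tau_{ij}$, put $d'=\prod_{l\notin A\cup\{i,j\}}\delta_l$. As $\{i,j\}$ is not an arc of $p$, we have $pd'=pd_A$ in $S$, and hence in $F$ by (★). Thus
$$p\tau_{ij}d_A=pd'\tau_{ij}d_A=pd_A\tau_{ij}d_A=pd_A .$$
So all internal paths with the same endpoints are equal. We use them to identify all objects with the same through set.

The product $\prod_{l\notin A\cup\{b,c\}}\delta_l$ commutes with $\tau_{ac}$ and removes all arcs other than the one used in a slide $a\to b$ via $c$. After the identification, that slide therefore depends only on $(A,a,c,b)$.

### 6.3 The case $h\ge4$

Exclude $\mathcal B_4$ in rank $0$. We define a groupoid $\overline{\mathcal G}$ with the following properties.

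**(a)** Objects with the same through set $A$ are joined by internal paths, and all such paths agree. We identify these objects.

**(b)** A slide $a\to b$ depends only on $(A,a,b)$. For distinct $b,b'\notin A$, the slides $a\to b\to b'$ compose to $a\to b'$.

*For $\mathcal{PB}_n$*, take $\overline{\mathcal G}=\mathcal G$. Then (a) was proved in §6.2. Consider a chart where $\Omega$ consists of $a$ and four points outside $A$, and the through points outside $\Omega$ are $A\setminus\{a\}$. Its element $\varepsilon$ is represented by a triangle of internal moves, so it is trivial in $\mathcal G$. By Lemmas 3 and 4, paths in this chart with the same endpoints agree. Any three points outside $A$ lie in such an $\Omega$, which proves (b).

*For $\mathcal B_n$ with $r=0$*, all objects and moves lie in a single chart, with $m=n/2\ge3$.

*For $\mathcal B_n$ with $r\ge1$*, use the charts whose fixed pattern consists of $r-1$ through points. Every move lies in one of them. A triangle on two arcs of $p$ lies in every such chart containing $p$, so the image of $\varepsilon_p$ in $\mathcal G$ does not depend on the chart.

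In both Brauer cases, Lemma 3 shows that the groups $\{1,\varepsilon_p\}$ form a normal subgroupoid of $\mathcal G$. They induce identity permutations of through sets. Let $\overline{\mathcal G}$ be the quotient. Paths in a chart with the same endpoints agree in $\overline{\mathcal G}$, which gives (a) and (b).

In all cases we also have:

**(c)** Slides $a\to b$ and $a'\to b'$ commute, for distinct $a,a'\in A$ and distinct $b,b'\notin A$.

Indeed, since $h\ge4$, there is a projection $p$ with through set $A$ and distinct arcs $\{b,c\}$ and $\{b',c'\}$. Then $p\tau_{ac}\tau_{a'c'}=p\tau_{a'c'}\tau_{ac}$.

We now show that the vertex groups of $\overline{\mathcal G}$ are $\mathfrak S_r$. For $r=0$ this is (a). For $r\geq1$, consider the complex $\mathrm{Hom}(K_r,K_n)$. Its vertices are the injective $r$-tuples from $[n]$, its edges change one entry, and its 2-cells are the triangles and squares described in (b) and (c). By [BK, Proposition 4.5], it is homotopy equivalent to a wedge of $(n-r)$-spheres. So it is connected and simply connected.

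After ordering $A$, a sequence of slides from $A$ lifts to an edge path in this complex. Connectedness shows that every permutation of $A$ is induced by a loop of $\overline{\mathcal G}$. A loop inducing the identity lifts to a closed path, so it is trivial by simple connectedness, (b) and (c).

This finishes the case of $\mathcal{PB}_n$. For $\mathcal B_n$, it shows that the maximal subgroup $H_p$ maps onto $\mathfrak S_r$ with kernel $\{1,\varepsilon_p\}$.

To determine this extension, let $\mathcal B_n^\pm$ be the monoid of signed diagrams in the integral Brauer algebra with loop value $-1$. If a diagram $x$ has $k$ upper arcs, then forming $xx^*x$ creates $2k$ loops. So $\mathcal B_n^\pm$ is a regular \*-monoid under reflection. Its projections are the elements $(-1)^kp$, where $p\in\mathbf P(\mathcal B_n)$ has $k$ arcs. Forgetting signs is therefore an isomorphism of projection algebras. By (F1), there is a homomorphism $F\to\mathcal B_n^\pm$ with $\tau_{ij}\mapsto-\tau_{ij}$.

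A move creates no loop. Hence a path of $l$ moves from $p$ has image of sign $(-1)^{h/2+l}$. It follows that the parity of $l$ is a well-defined homomorphism $H_p\to\mathbb Z/2$. It is non-trivial on $\varepsilon_p$, which has length three. Parity and permutation together give $H_p\cong\mathbb Z/2\times\mathfrak S_r$.

### 6.4 The remaining cases

For $h\le1$ there are no moves, so the groups are trivial. For the other cases we use (F3). Note that if $e\le p$, then every arc or singleton of $p$ is also one of $e$.

*For $\mathcal B_n$ with $h=2$ or $(n,r)=(4,0)$*, distinct projections of rank $r$ share no arc. A 2-cell would therefore need $p=1$ and $f=g$, so there are no 2-cells. For $h=2$, the graph is the line graph of $K_n$. It is connected, with $\binom n2$ vertices and $(n-2)\binom n2$ edges. For $(4,0)$, it is a triangle. This gives the stated free groups.

*For $\mathcal{PB}_n$ with $h\in\{2,3\}$*, let $\Lambda$ be the multigraph on the $r$-subsets of $[n]$ with one edge for each inverse pair of slides $(A,a,c,b)$. It is connected, with $\binom nh$ vertices and $\binom nh r\binom h2$ edges. By §6.2, $\pi_1(\Lambda)$ maps onto the maximal subgroup. We construct a left inverse to this map.

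Each projection of rank $r$ has at most one arc. Following the through strings shows that friendly projections with different through sets differ by a single slide. So the graph in (F3) maps to $\Lambda$, by collapsing the edges whose ends have the same through set. It suffices to show that the three vertices $e,f,g$ of any 2-cell have the same through set.

They cannot have exactly two different through sets, because a slide is determined by its source and the through set of its target. If they have three, then they differ pairwise by slides, so they have the same singletons and pairwise different arcs. The projection $p\ge e,g$ then has no arcs, and its singletons are singletons of $f$. Hence $g=pfp=f$, a contradiction.

So the maximal subgroup is $\pi_1(\Lambda)$, which is free of the stated rank. ∎
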